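\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amssymb}
\title[Diffeomorphism groups of noncompact 2-manifolds]
{A short proof of Yagasaki's theorem on \\ diffeomorphism groups of noncompact 2-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S05, 58D05, 58D10, 57N20}
\keywords{Diffeomorphism groups, Embedding spaces, Noncompact surfaces, ANR,
Infinite-dimensional manifolds}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\begin{abstract}
Let $M$ be a noncompact connected smooth surface without boundary and let $X$ be a compact submanifold. T.~Yagasaki proved that, in the compact-open $C^r$-topology, the identity component of the group of diffeomorphisms of $M$ fixing $X$ is an $\ell_2$-manifold. He also proved that it is contractible, apart from four pairs $(M,X)$ for which it is homotopy equivalent to a circle. We give a short proof that needs no information on diffeomorphism groups of compact surfaces and no theorem comparing homotopy with isotopy. We compute the homotopy types of spaces of embeddings into $M$ by evaluation on one tangent frame, and we place the group as a homotopy dense subset in a countable product of these spaces.
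\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the topological classification of the identity components of diffeomorphism groups of noncompact surfaces. For compact surfaces, the homotopy types of these components were found by S.~Smale \cite{Sm}, C.~J.~Earle and J.~Eells \cite{EE}, and C.~J.~Earle and A.~Schatz \cite{ES}. A.~Gramain \cite{Gr} later gave a topological proof. The noncompact case was settled by T.~Yagasaki, for homeomorphisms in \cite{Ya1} and for diffeomorphisms in \cite{Ya2}.

Manifolds are smooth and second countable. An \emph{open surface} is a noncompact connected $2$-manifold without boundary, orientable or not. A \emph{compact submanifold} is a finite, possibly empty, disjoint union of compact connected smooth submanifolds. These may have boundary and may differ in dimension. For $r=1,2,\dots,\infty$, let $\D^r_X(M)$ be the group of $C^r$-diffeomorphisms of $M$ that fix $X$ pointwise, with the compact-open $C^r$-topology. Its identity connected component is $\D^r_X(M)_0$. We prove the main theorem of \cite{Ya2}.

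\begin{theorem}[{\cite[Theorem 1.1]{Ya2}}]\label{thm_main}
Let $X$ be a compact submanifold of an open surface $M$ and let $1\le r\le\infty$.
\begin{itemize}
\item[(1)] The group $\D^r_X(M)_0$ is a topological $\ell_2$-manifold.
\item[(2)] It is homotopy equivalent to $\Sp^1$ if $M$ is a plane and $X$ has at most one point, or if $M$ is an open annulus or an open M\"obius band and $X=\emptyset$. For every other pair $(M,X)$ it is contractible.
\end{itemize}
\end{theorem}

The proof in \cite{Ya2} starts from three substantial results on surfaces: the homotopy classification in the compact case, a $C^r$-version of D.~B.~A.~Epstein's results on homotopy and isotopy \cite{Ep}, and the relative isotopy theorem \cite[Theorem 3.1]{Ya1}. It passes to the noncompact case through a triply indexed family of bundles and Hanner's criterion for ANR's. The four exceptional pairs require a second argument.

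None of this is needed below. Let $N\supset X$ be a compact connected subsurface of $M$, and consider the space of embeddings $N\to M$ that fix $X$. Our proof has three steps.
\begin{itemize}
\item[(a)] Evaluation on a tangent frame is injective on the homotopy groups of this space (Section~4). The main point is that the complement of finitely many proper lines in a surface is also a covering space of that surface, so isotopies can be lifted into it.
\item[(b)] Only the fundamental group remains. For large $N$ it is computed from a centralizer and a winding number, and the four exceptional pairs come out of this computation (Section~5).
\item[(c)] Given an exhaustion of $M$, the group $\D^r_X(M)_0$ lies between the weak product and the full product of the successive embedding spaces. This gives its ANR property and its homotopy type together (Section~3).
\end{itemize}

Several of the ideas have earlier sources. The plan of exhausting $M$ and using contractible embedding spaces is Yagasaki's, and (c) replaces \cite[Lemma 3.4]{Ya2}. As in \cite{Ya2}, we use the Palais--Cerf bundle theorem and the Dobrowolski--Toru\'nczyk theorem. Homotopy density of weak products is a standard device (cf.\ \cite[Section 2.2]{Ya3}). Step (a) adapts Gramain's proof of his theorem on spaces of arcs \cite[Th\'eor\`eme 5]{Gr}, which builds on J.~Cerf's proof of Smale's theorem (see \cite[Appendix B]{Hat}). Freeing the ends of an arc and lifting to a covering both come from there. We arrange them so that one argument treats all bands, and circles too, and we do not assume Gramain's theorem. For another use of that theorem on embedding spaces of surfaces, see \cite{KK}. In (b), the centralizer argument is the classical one for evaluation subgroups \cite{Go}, and the winding number argument is folklore.

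Section~2 collects general facts on ANR's and embedding spaces. Section~3 carries out (c) in every dimension. Sections~4 and~5 concern surfaces, and Theorem~\ref{thm_main} is deduced at the end of Section~5.

\section{Basic facts on ANR's and embedding spaces}

\subsection{ANR's and $\ell_2$-manifolds}

We use the following textbook facts on absolute (neighborhood) retracts for metrizable spaces \cite{Hu,Pa2}. Convex subsets of Fr\'echet spaces are ANR's, and so are open subsets and retracts of ANR's. The product of an ANR and countably many contractible ANR's is an ANR. An ANR is locally path connected, and a weak homotopy equivalence between ANR's is a homotopy equivalence.

A subset $A\subset Y$ is \emph{homotopy dense} if some homotopy $\varphi_t:Y\to Y$, $t\in[0,1]$, starts at $\id_Y$ and takes values in $A$ for all $t>0$.

\begin{lemma}\label{lem_HD}
A homotopy dense subset $A$ of an ANR $Y$ is an ANR, and the inclusion $A\subset Y$ is a homotopy equivalence.
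\end{lemma}

\begin{proof}
The map $\varphi_1$ is a homotopy inverse. Let $C$ be closed in a metric space with metric $d\le1$. A map $C\to A$ extends to a map $F$ from a neighborhood of $C$ into $Y$. Then $z\mapsto\varphi_{d(z,C)}(F(z))$ is an extension with values in $A$.
\end{proof}

\begin{theorem}[Dobrowolski--Toru\'nczyk \cite{DT}]\label{thm_DT}
A separable, completely metrizable topological group which is an ANR and is not locally compact is an $\ell_2$-manifold.
\end{theorem}

From now on $r$ is fixed and dropped from the notation. Let $M$ be a manifold of positive dimension without boundary and let $X\neq M$ be compact. The topological group $\D_X(M)_0$ is separable and completely metrizable, because $h\mapsto(h,h^{-1})$ embeds it as a closed subset of $C^r(M,M)^2$ (see \cite[Chapter 2]{Hi}). It is not locally compact: the maps $\id+v$, with $v$ small and supported in a coordinate ball missing $X$, form a closed copy of a neighborhood of $0$ in an infinite-dimensional Fr\'echet space. So $\D_X(M)_0$ is an $\ell_2$-manifold as soon as it is an ANR.

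\subsection{The bundle theorem}

Let $X\subset N$ be compact submanifolds of a manifold $M$ without boundary. We write $\E_X(N,M)$ for the space of $C^r$-embeddings $N\to M$ that fix $X$ pointwise, with the $C^r$-topology, and we omit $X$ when it is empty. Homotopy groups are based at the inclusion, whose connected component is $\E_X(N,M)_0$.

The next two lemmas are well known \cite{Ce,Pa1}. We include proofs that work for every $r\ge1$. Regard $M$ as a closed submanifold of some $\R^m$, and fix a smooth retraction $\rho$ of an open neighborhood of $M$ onto $M$.

\begin{lemma}\label{lem_bundle}
The space $\E_X(N,M)$ is an ANR. The restriction maps
\[ \D_X(M)_0\to\E_X(N,M)_0 \qquad\text{and}\qquad \E(N,M)\to\E(X,M) \]
are locally trivial, and hence have the homotopy lifting property.
\end{lemma}

\begin{proof}
The $C^r$-maps $u:N\to\R^m$ fixing $X$ form a convex subset of a Fr\'echet space. Those for which $\rho u$ is defined and is an embedding form an open subset of it, and $u\mapsto\rho u$ retracts this subset onto $\E_X(N,M)$.

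Fix $f\in\E_X(N,M)$. There is a continuous linear map $\lambda:C^r(N,\R^m)\to C^r(M,\R^m)$ such that $\lambda(u)\circ f=u$ and all $\lambda(u)$ are supported in one compact set. (In $C^r$-charts adapted to $f(N)$, extend across the boundary by Seeley's operator \cite{Se} and constantly in the normal directions. Then patch with a partition of unity.) For $g$ in a small neighborhood $\mathcal U$ of $f$, put
\[ \sigma_t(g)=\rho\circ\big(\id_M+t\,\lambda(g-f)\big)\qquad(0\le t\le1). \]
These maps fix $X$, are $C^1$-close to $\id_M$, and equal $\id_M$ off a fixed compact set. Hence they are diffeomorphisms, $\sigma_1(g)\in\D_X(M)_0$, and $\sigma_1(g)f=g$. The formula $(g,h)\mapsto\sigma_1(g)h$, with $h$ in the fiber over $f$, trivializes the first restriction map over $\mathcal U$. The same formula, with $\sigma_1$ constructed for $\E(X,M)$, trivializes the second.
\end{proof}

Let $F_d(M)$ be the bundle of $d$-frames, that is, of $d$-tuples of linearly independent tangent vectors. Thus $F_0(M)=M$. If $N$ is connected of dimension $d$, a frame $\xi\in F_d(N)$ defines the \emph{frame evaluation}
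\[ j:\E_X(N,M)\to F_d(M),\qquad j(f)=df(\xi). \]
Changing $\xi$ changes $j$ by a homotopy and by the action of an element of $GL_d(\R)$. So the kernel of $j_*$ on homotopy groups does not depend on $\xi$.

\begin{lemma}\label{lem_disk}
If $B\subset M$ is a $d$-disk, then $j_*:\pi_k\E(B,M)\to\pi_kF_d(M)$ is injective for all $k\ge1$.
\end{lemma}

\begin{proof}
Identify $B$ with the unit disk in $\R^d$ and let $\xi$ be the standard frame at $0$. A frame of $M$ can be viewed as an affine map $\R^d\to\R^m$. Let $f_y$, $y\in\Sp^k$, be a family of embeddings whose frames $j(f_y)$ extend to a family of frames $a_y$, $y\in\mathbb D^{k+1}$. The compact families
\[ \rho\circ\big((1-t)f_y+ta_y\big)\quad(y\in\Sp^k,\ 0\le t\le1)
\qquad\text{and}\qquad \rho\circ a_y\quad(y\in\mathbb D^{k+1}) \]
are defined near $0$ and have injective differentials there. So all their members embed the disk of some small radius $\varepsilon$. Deform $f_y(z)$ to $f_y(\varepsilon z)$ by scaling, and then to $\rho a_y(\varepsilon z)$ by the first family. The result extends over $\mathbb D^{k+1}$.
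\end{proof}

\section{Diffeomorphism groups of noncompact $n$-manifolds}

Let $M$ be a noncompact $n$-manifold without boundary, $n\ge1$. Let $X=M_0\subset M_1\subset\cdots$ be compact submanifolds whose interiors in $M$ cover $M$. Put
\[ G_i=\D_{M_i}(M)_0\quad(i\ge0),\qquad E_i=\E_{M_{i-1}}(M_i,M)_0\quad(i\ge1), \]
and let $p_i:G_{i-1}\to E_i$ be the restriction map. We write $*$ for the inclusion in each $E_i$.

\begin{proposition}\label{prop_product}
Assume that $E_i$ is contractible for every $i\ge2$, and that $p_1|_T:T\to E_1$ is a homotopy equivalence for some subspace $T\subset G_0$. Then $G_0=\D_X(M)_0$ is an $\ell_2$-manifold, and the inclusion $T\subset G_0$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
By hypothesis each $p_i$ has a right homotopy inverse. By Lemma~\ref{lem_bundle} it therefore has a section $s_i:E_i\to G_{i-1}$. Multiplying on the right by $s_i(*)^{-1}$, which fixes $M_i$, we arrange that $s_i(*)=\id_M$.

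For $h\in G_0$ define $h_i\in G_i$ and $e_i\in E_i$ recursively by
\[ h_0=h,\qquad e_i=p_i(h_{i-1}),\qquad h_i=s_i(e_i)^{-1}h_{i-1}. \]
Here $h_i$ does lie in $G_i$: the map $h\mapsto h_i$ sends the connected space $G_0$ continuously into $\D_{M_i}(M)$, and it sends $\id_M$ to $\id_M$. We obtain a continuous map
\[ \Phi:G_0\to\Pi=\prod_{i\ge1}E_i,\qquad \Phi(h)=(e_1,e_2,\dots). \]
For each $l$ we have $h=s_1(e_1)\cdots s_l(e_l)$ on $M_l$. So $h|_{M_l}$ is a continuous function of $\Phi(h)$. These restrictions determine $h$ and define the topology of $G_0$, so $\Phi$ is a topological embedding. Its image contains every sequence that is eventually $*$, because
\[ \Phi\big(s_1(e_1)\cdots s_l(e_l)\big)=(e_1,\dots,e_l,*,*,\dots) \]
for arbitrary $e_1,\dots,e_l$.

For $i\ge2$ choose a contraction $c^i_t$ of $E_i$ with $c^i_0=\id$ and $c^i_t\equiv*$ for $t\ge1/i$. The homotopy
\[ \varphi_t(e_1,e_2,e_3,\dots)=\big(e_1,c^2_t(e_2),c^3_t(e_3),\dots\big) \]
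shows that $\Phi(G_0)$ is homotopy dense in the ANR $\Pi$. By Lemma~\ref{lem_HD}, $G_0$ is an ANR and $\Phi$ is a homotopy equivalence. Theorem~\ref{thm_DT} gives the first assertion. The map $p_1$ is $\Phi$ followed by the projection $\Pi\to E_1$, so it is also a homotopy equivalence. This gives the second assertion.
\end{proof}

\section{Embedding spaces in noncompact $2$-manifolds}

\subsection{Surfaces and their coverings}

We use three classical facts on smooth surfaces (see \cite{AS} and \cite[Chapter 9]{Hi}).
\begin{itemize}
\item[(S1)] An open surface has free fundamental group and universal cover $\R^2$. If the group is infinite cyclic, the surface is an open annulus or an open M\"obius band.
\item[(S2)] A simply connected surface whose boundary is one line is a closed half-plane.
\item[(S3)] A compact connected surface with nonempty boundary is a disk with finitely many bands attached.
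\end{itemize}
For (S2), one can uniformize the double with respect to a symmetric metric; the reflection becomes complex conjugation of the plane or of the open disk.

Let $M$ be an open surface. The fiber of $F_d(M)\to M$ is homotopy equivalent to a point, to $\Sp^1$ or to $O(2)$. So (S1) gives
\begin{equation}\label{eq_frames}
\pi_kF_d(M)=0\qquad(k\ge2,\ d=0,1,2).
\end{equation}

\begin{lemma}\label{lem_cover}
Let $V$ be an open surface and let $\Lambda\subset V$ be a finite union of disjoint, properly embedded smooth lines. Let $C$ be a closed subset of $V$ disjoint from $\Lambda$. Then each component $U$ of $V\setminus\Lambda$ admits a smooth covering map $q:U\to V$ with $q=\id$ on $C\cap U$.
\end{lemma}

\begin{proof}
Choose a tubular neighborhood $\Lambda\times[-1,1]$ which is closed in $V$ and misses $C$. Put $S=U\setminus(\Lambda\times(-1,1))$. Then $S$ is connected, and $U$ is obtained from $S$ by attaching a half-plane along each boundary line.

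Let $p:\widetilde V\to V$ be the connected covering that corresponds to the image of $\pi_1S$. We identify $S$ with its lift, a closed subsurface of $\widetilde V$ for which $\pi_1S\to\pi_1\widetilde V$ is onto. Let $\ell$ be a boundary line of $S$. Every loop in $\widetilde V$ is homotopic into $\Int S$, so its mod $2$ intersection number with $\ell$ is zero. Hence $\ell$ divides $\widetilde V$ into two closed sides $Q$ and $Q'\supset S$. By van Kampen's theorem $\pi_1\widetilde V=\pi_1Q*\pi_1Q'$. The second factor is the whole group, so $Q$ is simply connected. By (S2) it is a half-plane.

Thus $\widetilde V$, like $U$, is obtained from $S$ by attaching a half-plane along each boundary line. By uniqueness of collars there is a diffeomorphism $\theta:U\to\widetilde V$ which is the identity on $S$ outside a collar of $\partial S$ missing $C$. Take $q=p\theta$.
\end{proof}

\subsection{Injectivity of the frame evaluation}

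\begin{defn}
A compact connected $d$-manifold $N$ is \emph{good} if, whenever $N$ is realized as a submanifold of an open surface $M$, the map $j_*:\pi_k\E(N,M)\to\pi_kF_d(M)$ is injective for all $k\ge1$.
\end{defn}

\begin{lemma}\label{lem_rel}
Let $X\subset N$ be compact submanifolds of an open surface $M$, with $N$ connected of dimension $d$. If $N$ and all components of $X$ are good, then $j_*:\pi_k\E_X(N,M)\to\pi_kF_d(M)$ is injective for all $k\ge1$.
\end{lemma}

\begin{proof}
We first show, by induction on the number of components of $X$, that $\pi_k\E(X,M)=0$ for $k\ge2$. This is trivial for $X=\emptyset$. Otherwise write $X=X'\sqcup Y$ with $Y$ a component. The fiber of $\E(X,M)\to\E(X',M)$ over the inclusion is $\E(Y,M\setminus X')$. The component of $M\setminus X'$ containing $Y$ is an open surface and $Y$ is good. So by \eqref{eq_frames} this fiber has $\pi_k=0$ for $k\ge2$, and the exact homotopy sequence completes the induction.

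Now the exact sequence of $\E(N,M)\to\E(X,M)$ shows that $\pi_k\E_X(N,M)\to\pi_k\E(N,M)$ is injective for $k\ge1$. Since $N$ is good, the lemma follows.
\end{proof}

\begin{proposition}\label{prop_good}
Every compact connected submanifold $N$ of an open surface $M$ is good.
\end{proposition}

\begin{proof}
Let $d=\dim N$. We use induction on the first Betti number of $N$. If it is zero, then $N$ is a $d$-disk and Lemma~\ref{lem_disk} applies. Otherwise $N$ is a circle or, by (S3), a disk with at least one band. We write $N=K\cup B$ as follows. For a circle, $K$ and $B$ are two arcs overlapping at both ends. For $d=2$, take a strip $[-3,3]\times[0,1]$ in a band, meeting $\partial N$ in $[-3,3]\times\{0,1\}$, and round the corners of
\[ K=N\setminus\big((-1,1)\times[0,1]\big)\qquad\text{and}\qquad B=[-2,2]\times[0,1]. \]
In both cases $B$ is a $d$-disk, $D=K\cap B$ consists of two disjoint $d$-disks, and the sets $H=B\setminus K$ and $K\setminus B$ have disjoint closures. Moreover $K$ is connected, and it is good by the induction hypothesis. Take $\xi$ in $K$. By the exact sequence of $\E(N,M)\to\E(K,M)$, it suffices to prove that
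\[ \pi_k\E_K(N,M)=0\qquad(k\ge1). \]
So let $f_y\in\E_K(N,M)$, $y\in\Sp^k$, be a continuous family. We deform it to a constant family.

\smallskip
(1) \emph{A deformation which may cross $K$.}
Let $\Fr K$ be the frontier of $K$ in $M$; it is $K$ if $d=1$ and $\partial K$ if $d=2$. The set $\Fr K\setminus B$ consists of finitely many open arcs and circles. Let $P$ consist of one point from each of these circles. Apply Lemma~\ref{lem_rel} to $D\subset B\subset M\setminus P$, with the frame chosen in $D$. Then $j$ is constant, so $\pi_k\E_D(B,M\setminus P)=0$. Hence there is a homotopy
\[ f_{y,t}\in\E_D(B,M\setminus P),\qquad f_{y,0}=f_y|_B,\qquad f_{y,1}=\text{the inclusion}. \]
Each $f_{y,t}$ is injective and fixes $D$, so it maps $H=B\setminus D$ into the open surface
\[ V=M\setminus(P\cup D). \]

(2) \emph{A covering of $V$ by $M\setminus K$.}
By the choice of $P$, the set $\Lambda=V\cap\Fr K$ is a finite union of disjoint lines, properly embedded in $V$. The set $M\setminus K$ is a union of components of $V\setminus\Lambda$. Each $f_y$ is injective and fixes $K$, so the compact set $\bigcup_yf_y(\overline H)$ misses the closure of $K\setminus B$. Choose a compact neighborhood $O$ of this set in $M$ that misses $K\setminus B$. Then
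\[ C=O\cap V=O\setminus K \]
is closed in $V$, misses $\Lambda$, and contains every $f_y(H)$. Applying Lemma~\ref{lem_cover} to each component of $M\setminus K$, we get a smooth covering map
\[ q:M\setminus K\to V,\qquad q|_C=\id. \]

(3) \emph{Lifting the deformation.}
Since $qf_y=f_y$ on $H$, the homotopy $f_{y,t}|_H$ has a unique continuous lift
\[ g_{y,t}:H\to M\setminus K,\qquad qg_{y,t}=f_{y,t}|_H,\qquad g_{y,0}=f_y|_H. \]
Extend $g_{y,t}$ over $N=K\sqcup H$ by the identity on $K$. The extension is injective, because $f_{y,t}$ is injective and $g_{y,t}(H)$ misses $K$.

We check regularity along $A=\overline H\cap K$. This compact set lies in $D$ and in the interior of $O$. All $f_{y,t}$ fix it, so it has an open neighborhood $A'$ in $N$, contained in $B$, with $f_{y,t}(A')\subset O$ for all $y$ and $t$. For $z\in A'\cap H$ the path $t\mapsto f_{y,t}(z)$ stays in $C$, so it is its own lift. On $A'\cap K\subset D$ both $f_{y,t}$ and $g_{y,t}$ are the identity. Thus $g_{y,t}=f_{y,t}$ on $A'$.

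The open sets $A'$, $H$ and $N\setminus\overline H$ cover $N$. On them $g_{y,t}$ is, respectively, $f_{y,t}$, a lift of $f_{y,t}$ through a local diffeomorphism, and the inclusion. Hence $g_{y,t}$ is a homotopy in $\E_K(N,M)$ starting at $f_y$. Finally, for $z\in H$ the map $y\mapsto g_{y,1}(z)$ sends the connected space $\Sp^k$ into the discrete set $q^{-1}(z)$. So $g_{y,1}$ does not depend on $y$.
\end{proof}

\section{Diffeomorphism groups of noncompact $2$-manifolds}

Let $X$ be a compact submanifold of an open surface $M$. We define a subgroup $T\subset\D_X(M)_0$ in three cases.
\begin{itemize}
\item[(I)] $M=\R^2$ and $X\subset\{0\}$. Let $T$ be the group of rotations.
\item[(II)] $M=\R^2/\big((u,v)\sim(u+1,\pm v)\big)$ is an open annulus or an open M\"obius band, according to the sign, and $X=\emptyset$. Let $T$ be the group induced by the translations in $u$.
\item[(III)] $(M,X)$ is diffeomorphic to none of these pairs. Let $T=\{\id_M\}$.
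\end{itemize}
In Cases (I) and (II) the group $T$ is a circle. In Case (II), evaluation at a point maps $\pi_1T$ isomorphically onto the group of orientation-preserving classes in $\pi_1M$.

Call a compact connected $2$-submanifold $N\subset M$ \emph{large} if the image of $\pi_1N\to\pi_1M$ is nonabelian or is all of $\pi_1M$.

\begin{proposition}\label{prop_emb}
If $N$ is large and $X\subset\Int N$, then the restriction map $T\to E=\E_X(N,M)_0$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop_good} and Lemma~\ref{lem_rel}, the map $j_*:\pi_kE\to\pi_kF_2(M)$ is injective for $k\ge1$. So $\pi_kE=0$ for $k\ge2$ by \eqref{eq_frames}. Since $T$ and $E$ are connected ANR's, it remains to show that $\pi_1T\to\pi_1E$ is an isomorphism.

Take the frame $\xi$ at a point $x\in\Int N$, with $x\in X$ if $X\ne\emptyset$. Let $\tau:\pi_1E\to\pi_1(M,x)$ be induced by evaluation at $x$. Let $\Gamma$ be the image of $\pi_1(N,x)$ in $\pi_1(M,x)$.

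\smallskip
(1) \emph{The map $\tau$ is trivial in Cases {\rm(I)} and {\rm(III)}. In Case {\rm(II)}, $\pi_1T$ maps isomorphically onto the image of $\tau$.}

Let $f_t$ be a loop in $E$ and put $\gamma=\tau[f_t]$. For a loop $\beta$ in $N$ at $x$, the torus $(s,t)\mapsto f_t(\beta(s))$ shows that $\gamma$ commutes with $[\beta]$. Suppose $\gamma\ne1$. Then $X=\emptyset$. Also $\Gamma$ is cyclic, since it centralizes a nontrivial element of a free group. As $N$ is large, $\pi_1M=\Gamma\cong\Z$, and we are in Case (II) by (S1). The class $\gamma$ preserves orientation, because it is covered by the loop of frames $j(f_t)$. So it comes from a unique element of $\pi_1T$.

\smallskip
(2) \emph{The map $\tau$ is injective in Cases {\rm(II)} and {\rm(III)}. In Case {\rm(I)}, $\pi_1T$ maps isomorphically onto $\ker\tau$.}

Let $p:\R^2\to M$ be the universal covering, with $p(0)=x$. The kernel of $\pi_1F_2(M)\to\pi_1M$ is $\pi_1F_2(\R^2)$, which the winding number of the first vector identifies with $\Z$. So $j_*$ restricts to an injective homomorphism $w:\ker\tau\to\Z$. In Case (I) a full rotation has $w=\pm1$, which proves the claim. In the other cases we show that $w=0$.

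Let $[f_t]\in\ker\tau$. We may assume that $f_t(x)=x$ for all $t$. This is automatic if $X\neq\emptyset$; if $X=\emptyset$, it follows from the exact sequence of $\E(N,M)\to\E(\{x\},M)=M$. Let $\widetilde N$ be the component of $p^{-1}(N)$ containing $0$. Lift the homotopy $f_t\circ p$ to $\tilde f_t:\widetilde N\to\R^2$, starting at the inclusion. By uniqueness of path lifting, each $\tilde f_t$ is injective and fixes every point of $\widetilde N$ over $X\cup\{x\}$. In particular $\tilde f_t(0)=0$, and so $\tilde f_1=\tilde f_0$.

For $b\in\widetilde N\setminus\{0\}$, the loop $t\mapsto\tilde f_t(b)$ therefore avoids $0$. Its winding number about $0$ does not depend on $b$, since $\widetilde N\setminus\{0\}$ is connected. Letting $b$ tend to $0$ along the first vector of the lift of $\xi$, we see that this number is $w[f_t]$. Outside Case (I), either $X$ has at least two points, or $\pi_1M\neq1$ and hence $\Gamma\ne1$. In either event $\widetilde N$ contains a point $b\ne0$ over $X\cup\{x\}$. Its loop is constant, so $w[f_t]=0$.

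\smallskip
Together, (1) and (2) show that $\pi_1T\to\pi_1E$ is an isomorphism in all three cases.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_main}]
Put $M_0=X$. Exhaust $M$ by compact connected $2$-submanifolds $M_i$, $i\ge1$, with $M_{i-1}\subset\Int M_i$. The free group $\pi_1M$ is either cyclic or has two noncommuting elements. So after discarding finitely many $M_i$ with $i\geq 1$, we may assume that all of them are large.

By Proposition~\ref{prop_emb} for the pair $(M,X)$, the restriction $T\to\E_X(M_1,M)_0$ is a homotopy equivalence. For $i\ge2$ the pair $(M,M_{i-1})$ is in Case (III), so the same proposition shows that $\E_{M_{i-1}}(M_i,M)_0$ is contractible. By Proposition~\ref{prop_product}, $\D_X(M)_0$ is an $\ell_2$-manifold homotopy equivalent to $T$. This is a circle in Cases (I) and (II) and a point in Case (III).
\end{proof}

\end{document}
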